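\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\osc}{osc}
\allowdisplaybreaks

\begin{document}

\title[Compressible primitive equations with lateral dissipation]
{Strong solutions to the 3D compressible primitive equations with only
lateral dissipation:\\ free boundary and bounded initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the three-dimensional primitive equations of a
stratified fluid with a free upper boundary and a general equation of
state. They include the non-isentropic atmosphere bordering on vacuum and
the non-Boussinesq ocean. The only dissipation consists of an eddy viscosity
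and the Gent--McWilliams thickness diffusivity, both acting along the
surfaces of constant entropy. We prove global well-posedness for data of
arbitrary size, assuming only that the velocity and the logarithm of the
layer thickness are initially bounded. The solution is bounded uniformly in
time and approaches a horizontally uniform shear flow. The main tool is an
entropy estimate for the dual of the momentum equation. For two-dimensional
non-rotating flows with horizontally smooth data, global well-posedness
persists with no diffusivity at all, or with no viscosity at all.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The ocean and the atmosphere are thin and stably stratified. Since they are
thin, their large-scale motion is in hydrostatic balance and is described by
the primitive equations; see, e.g., Vallis \cite{VALLIS}. Since they are
stratified, eddies stir them mostly along the surfaces of constant entropy
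or density. These surfaces are nearly horizontal, and mixing along them is
called lateral. Its standard description is due to Redi \cite{REDI} and
Gent--McWilliams \cite{GM90,GM96}. Moreover, neither the ocean nor the
atmosphere has a rigid lid, and air is far from incompressible.

We study the following primitive equations, which retain compressibility
and have only lateral dissipation:
\begin{gather}
\partial_tv+(V\cdot\nabla_H)v+w\partial_zv+f_0Jv+\rho^{-1}\nabla_Hp
 =\frac{\nu}{h}\nabla\cdot(h\nabla v),\label{E1}\\
\partial_zp+\rho=0,\qquad \rho^{-1}=\alpha(p,s),\label{E2}\\
\partial_t\rho+\nabla_H\cdot(\rho V)+\partial_z(\rho w)=0,\label{E3}\\
\partial_ts+V\cdot\nabla_Hs+w\partial_zs=0.\label{E4}
\end{gather}
The unknowns are the horizontal velocity $v$, the vertical transport
velocity $w$, the density $\rho$, the pressure $p$, and an entropy variable
$s$ with $\partial_zs>0$. Gravity is normalized to one, $Jv=(-v^2,v^1)$,
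$f_0$ is the Coriolis parameter, and $\nabla_H$ is the gradient in
$x=(x_1,x_2)$ at fixed $z$. The lateral gradient, the layer thickness and
the horizontal transport velocity are
\[
\nabla=\nabla_H-\frac{\nabla_Hs}{\partial_zs}\,\partial_z,\qquad
h=\frac{\rho}{\partial_zs},\qquad V=v-\kappa\nabla\log h .
\]
The constants $\nu$ and $\kappa$ are the lateral viscosity and the
thickness diffusivity. As proposed in \cite{GM96}, the eddy-induced velocity
$-\kappa\nabla\log h$ carries momentum as well as mass. There is no
viscosity and no heat conduction across the layers.

For an incompressible Boussinesq fluid between two rigid plates, the theory
is well developed. Lions--Temam--Wang \cite{LTW} constructed global weak
solutions, and Cao--Titi \cite{CT} proved that strong solutions are global.
Cao--Li--Titi \cite{CLT16,CLT17} showed that horizontal viscosity and
horizontal diffusivity suffice, for data in $H^1\cap L^\infty$ with
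$\partial_zv_0\in L^m$, $m>2$; see also \cite{CLT20} and
Hussein--Saal--Wrona \cite{HSW}. Without viscosity, solutions can blow up,
already in two dimensions \cite{CINT,WONG}. Korn--Titi \cite{KT} extended the
Cao--Titi theorem to the Gent--McWilliams--Redi closure, with full viscosity
and a regularized density in the eddy operators.

Much less is known once the rigid lid or the incompressibility is given up.
For the ocean with a free surface, Li--Liang \cite{LL} obtained global
solutions near equilibrium. For the compressible primitive equations,
Liu--Titi \cite{LT1,LT2} constructed local strong solutions and, with
degenerate viscosities, global weak solutions. Z\"ochling \cite{Z1} treated
heat-conducting flows near equilibrium. For the vacuum free boundary problem
there are the stability theorem of Liu--Titi--Xin \cite{LTX} and the local
theory of Z\"ochling \cite{Z2}. Large global strong solutions are available
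for two-dimensional compressible flows \cite{CPE2D}. System
(\ref{E1})--(\ref{E4}) itself, with a free surface, $\alpha=\alpha(s)$ and
$\nu=f_0=0$, was studied by Bianchini--Duch\^ene \cite{BD}. They proved local
well-posedness and justified the hydrostatic approximation; see also Adim
\cite{ADIM}. We know of no global regularity theorem for large data, in three
dimensions, for primitive equations with a free surface or with
compressibility.

The purpose of this paper is to prove such a theorem for
(\ref{E1})--(\ref{E4}). It carries the conclusion of \cite{CLT16,CLT17},
that mixing in two directions is enough to prevent singularities, over to a
compressible fluid with a free boundary. It also pursues the question raised
in \cite{CLT17} of how rough the data may be: here they need no derivative
in any direction.

The fluid occupies $\{x\in M,\ 0<z<\zeta(x,t)\}$, where
$M=\mathbb R^2/\mathbb Z^2$. With a constant $p_*\geq0$, the boundary
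conditions are
\begin{gather*}
w=0,\quad s=0\qquad\text{at }z=0,\\
\partial_t\zeta+V\cdot\nabla_H\zeta=w,\quad p=p_*,\quad s=1
\qquad\text{at }z=\zeta .
\end{gather*}
We assume that the specific volume $\alpha$ is smooth on
$(0,\infty)\times[0,1]$ and that, for $p>p_*$ and all integers $j,k\geq0$,
\begin{equation}\label{A}
\alpha>0,\qquad\partial_s\alpha\geq0,\qquad
|p^k\partial_p^k\partial_s^j\alpha|\leq C_{jk}\big(1+p^{-3/4}\big).
\end{equation}
The second condition says that the stratification is stable. One example is
the incompressible ocean, where $\alpha=\alpha(s)$ is nondecreasing. Another
is the ideal gas $\alpha=\theta(s)p^{-1/\gamma}$, with $\theta>0$ and
$\theta'\geq0$. It satisfies (\ref{A}) for all $\gamma\geq1$ if $p_*>0$. In the
vacuum case $p_*=0$ it does so for $\gamma\geq\frac43$, which includes air,
$\gamma=\frac75$.

We take $s$ as the vertical coordinate, which fixes the domain to be
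$\Omega=M\times[0,1]$. Then $\nabla$ is the gradient in $x$ at fixed $s$, the
material derivative is $\partial_t+V\cdot\nabla$, and $\partial_sp=-h$,
$\partial_sz=\alpha h$. The pressure force is
$F:=\rho^{-1}\nabla_Hp=\alpha\nabla p+\nabla z$, so that
$\partial_sF=(\partial_s\alpha)(p,s)\nabla p$. The problem becomes
\begin{gather}
\partial_th+\nabla\cdot(hv)=\kappa\Delta h,\label{S1}\\
\partial_tv+\big((v-\kappa\nabla\log h)\cdot\nabla\big)v+f_0Jv+F
 =\frac\nu h\nabla\cdot(h\nabla v),\label{S2}\\
F(s)=\int_{[0,s]}\beta(p(\sigma),\sigma)\nabla p(\sigma)\,d\lambda(\sigma),
\qquad p(s)=p_*+\int_s^1h\,d\sigma,\label{S3}\\
(h,v)|_{t=0}=(h_0,v_0).\label{S4}
\end{gather}
Here $\lambda$ is the sum of the Lebesgue measure on $[0,1]$ and the unit
mass at $0$, while $\beta(p,0)=\alpha(p,0)$ and $\beta=\partial_s\alpha$ for
$s>0$. We write $F=F[h]$ when the dependence on $h$ matters.

From now on $\phi=\log h$. Integrals without a domain, and the Lebesgue norms
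$\|\cdot\|_q$, are taken over $M$ in a fixed layer $s$. The space $X_0$
consists of the bounded Borel functions on $\Omega$, with the supremum norm.
For $k\geq1$, $X_k$ consists of those $g\in X_0$ with
$\|g\|_{X_k}=\sup_s\|g(\cdot,s)\|_{C^k(M)}<\infty$, and
$X_\infty=\bigcap_kX_k$. None of these spaces requires regularity in $s$.
Constants may depend on $\nu,\kappa,f_0,p_*$ and $\alpha$ unless we say
otherwise.

\begin{definition}
A Borel pair $(h,v)$, with $h>0$, is a strong solution to
(\ref{S1})--(\ref{S4}) on $[0,\mathcal T]$ if

(i) $\log h$ and $v$ are bounded on $\Omega\times[0,\mathcal T]$;

(ii) $h$ and $v$ are smooth in $(x,t)$ for $t>0$, and each
$(x,t)$-derivative is bounded on $\Omega\times[\varepsilon,\mathcal T]$, for
every $\varepsilon>0$;

(iii) (\ref{S1})--(\ref{S3}) hold for $t>0$, and $(h,v)(t)\to(h_0,v_0)$ in
$L^2(M)$ as $t\to0$, for every $s$.

\noindent It is a global strong solution if this holds for all
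$\mathcal T<\infty$.
\end{definition}

The main result is the following.

\begin{theorem}\label{thm1}
Let $\nu,\kappa>0$ and assume (\ref{A}). Let $h_0>0$ and $v_0$ be Borel
functions with $A_0:=\sup_\Omega(|\log h_0|+|v_0|)<\infty$. Then
(\ref{S1})--(\ref{S4}) has a unique global strong solution. Moreover:

(i) There is a constant $C$, depending on the data only through $A_0$, such
that
\[
|\log h|+|v|+\min\{1,\sqrt t\}\,(|\nabla h|+|\nabla v|)\leq C
\qquad\text{on }\Omega\times(0,\infty).
\]

(ii) Let $m(s)=\int h_0\,dx$. There is a bounded function $v_\infty(s)$ such
that, for every $k$,
\[
\|h(t)-m\|_{X_k}+\|v(t)-e^{-f_0tJ}v_\infty\|_{X_k}\to0
\qquad\text{as }t\to\infty .
\]

(iii) If data with bounded $A_0$ converge in $L^2(M)$ for every $s$, then
the solutions converge in $C^\infty_{\rm loc}(M\times(0,\infty))$ for every
$s$.

(iv) If $h_0,v_0\in C^\infty(\Omega)$, then the solution is smooth on
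$M\times[0,1)\times[0,\infty)$, and up to $s=1$ if $p_*>0$.
\end{theorem}

In the original variables, no layer collapses or overturns, and the free
boundary $\zeta=\int_0^1\alpha h\,ds$ is a smooth graph for all $t>0$. For the
ideal gas with $p_*=0$, the square of the sound speed remains comparable to
$\zeta-z$, since both are comparable to $(1-s)^{1-1/\gamma}$. Thus the
physical vacuum condition holds uniformly in time.

In two dimensions, one of the two mixing coefficients is enough.

\begin{theorem}\label{thm2}
Assume (\ref{A}), let $f_0=0$, and consider flows that are independent of
$x_2$ and have $v^2=0$. Suppose that $\nu>0=\kappa$, or that
$\kappa>0=\nu$. Then, for all such data $(\log h_0,v_0)\in X_\infty$, problem
(\ref{S1})--(\ref{S4}) has a unique global solution for which $\log h$, $v$
and all their $(x,t)$-derivatives are bounded on
$\Omega\times[0,\mathcal T]$, for every $\mathcal T<\infty$.
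\end{theorem}

In the first case $V=v$, so the fluid is adiabatic and the kinematic boundary
condition is the usual one. The second case contains the two-dimensional
inviscid system of \cite{BD,ADIM}, with periodic data. In three dimensions
our proof needs both $\nu>0$ and $\kappa>0$. The case $\kappa=0$ contains the
viscous Saint-Venant system (see \cite{HLM} for symmetric flows), and we do
not settle it. The models with constant viscosities in
\cite{LL,LT1,Z1,Z2} are not covered either.

Let us describe the proof. The arguments of \cite{CT,CLT16,CLT17} use the
incompressibility of the vertically averaged flow, which is not available
here. Furthermore, all natural energies carry the weight $h$, so they give no
information where a layer becomes thin. A lower bound for $h$ requires a
bound for $v$, while the equation for $v$ has the drift $\nabla\log h$.

We break this circle in two steps. First, the stable stratification and the
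Fisher information of $h$ give a bound for $F$ in $L^4_tL^2_x$, uniformly in
$s$. This decouples the layers. Second, in a single layer we represent $v$
through the solution $g$ of the dual equation. A suitable combination of the
entropy of $g$ and its entropy relative to $h$ is almost monotone, and the
drift $\nabla\log h$ does not appear in the error. As a result, on a time
interval where $|v|\leq U$, the contribution of $F$ to $v$ is controlled by
$U+\|\log h\|_\infty^{1/2}$. Since $\|\log h\|_\infty$ grows at most like
$U^2$, the resulting inequality for $U$ is linear, and it closes.

Several ingredients have earlier sources. Entropy bounds for fundamental
solutions go back to Nash \cite{NASH}, and the use of the dual equation in
nonlinear problems follows Evans \cite{EVANS}. The Fisher information
identity and the change of velocity in Section \ref{sec5} belong to the
theory of the Bresch--Desjardins entropy \cite{BRDE,JUNGEL}, whose link with
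thickness diffusion was pointed out in \cite{BD}. Pointwise bounds for
effective velocities in one dimension were used by Haspot \cite{HASPOT} and
Burtea--Haspot \cite{BH}. The closest earlier work concerns a single layer,
where (\ref{S1})--(\ref{S2}) is a quantum Navier--Stokes system written in its
effective velocity. For that system, Huang--Meng--Zhang \cite{HMZ} obtained
large global solutions by a Moser iteration that also links the velocity to
the lower bound of the density; see \cite{HM} for the large-time behavior.
There the force is determined by the density of the same layer, which is not
so in (\ref{S3}).

Section \ref{sec2} contains the preliminary lemmas. The local theory is
developed in Section \ref{sec3}, and Theorem \ref{thm1} is proved in Section
\ref{sec4}. Section \ref{sec5} is devoted to Theorem \ref{thm2}. The estimate
for the dual equation is proved in the Appendix.

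\section{Preliminaries}\label{sec2}

We will use the Sobolev inequality
\begin{equation}\label{sob}
\|\chi\|_2\leq C\|\nabla\chi\|_1\qquad\text{if }\int\chi\,dx=0,
\end{equation}
and the heat kernel bounds
\begin{equation}\label{heat}
\|\nabla e^{t\Delta}\chi\|_\infty\leq Ct^{-1/2}\|\chi\|_\infty,\qquad
\|\nabla^2e^{t\Delta}\chi\|_\infty
\leq Ct^{-3/4}\|\chi\|_\infty^{1/2}\|\nabla\chi\|_\infty^{1/2}.
\end{equation}
Inequalities of the following type are known; see, e.g., \cite{JUNGEL}.

\begin{lemma}\label{lemh}
Let $h=e^\phi$ be smooth on $M$, with $m=\int h\,dx\leq A$. Set
\[
I=\int h|\nabla\phi|^2dx,\qquad B=\int h|\nabla^2\phi|^2dx .
\]
Then, with $C$ depending only on $A$,
\begin{gather}
\int h|\nabla\phi|^4dx+I+(\osc\sqrt h)^2\leq CB,\label{h1}\\
\|h-m\|_2\leq CI^{1/2},\qquad
\|\nabla h\|_2\leq C(1+I)^{1/2}\min\{B^{1/2},B^{1/4}\}.\label{h2}
\end{gather}
\end{lemma}

\begin{proof}
Integration by parts gives
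\[
\int h|\nabla\phi|^4dx=-\int h\,\nabla\cdot(|\nabla\phi|^2\nabla\phi)\,dx
\leq4\int h|\nabla\phi|^2|\nabla^2\phi|\,dx,
\]
so $\int h|\nabla\phi|^4dx\leq16B$. Since
$\nabla^2\sqrt h=\sqrt h\,(\frac12\nabla^2\phi+\frac14\nabla\phi\otimes\nabla\phi)$,
we get $\|\nabla^2\sqrt h\|_2^2\leq CB$. As $I=4\|\nabla\sqrt h\|_2^2$, the
Poincar\'e and Sobolev inequalities yield (\ref{h1}).

The first bound in (\ref{h2}) follows from (\ref{sob}) and
$\|\nabla h\|_1\leq(mI)^{1/2}$. For the second, we have
\[
\|\nabla h\|_2\leq2\|\sqrt h\|_4\|\nabla\sqrt h\|_4\leq C(1+I)^{1/2}B^{1/2}
\]
and
\[
\|\nabla h\|_2^4\leq\int h^3dx\int h|\nabla\phi|^4dx
\leq C\|\sqrt h\|_2^2\,\|\sqrt h\|_{H^1}^4\,B\leq C(1+I)^2B .\qedhere
\]
\end{proof}

For $\sigma<1$ we write
$\langle\chi\rangle_\sigma=(1-\sigma)^{-1}\int_\sigma^1\chi\,ds$.

\begin{lemma}\label{lemF}
Suppose that $|\log h|,|\log h_1|,|\log h_2|\leq A$ on $\Omega$. Then
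\begin{equation}\label{F1}
|\nabla^kF[h]|\leq C\sum_{\substack{j_1+\dots+j_n=k+1\\ j_i\geq1}}
\int\prod_{i=1}^n\big\langle|\nabla^{j_i}h|\big\rangle_\sigma\,d\lambda(\sigma),
\end{equation}
and, with $\delta h=h_1-h_2$,
\begin{equation}\label{F2}
\|F[h_1]-F[h_2]\|_2\leq C\int\big\langle\|\nabla\delta h\|_2
+\|\nabla h_2\|_{X_0}\|\delta h\|_2\big\rangle_\sigma\,d\lambda(\sigma),
\end{equation}
where $C=C(A,k)$. The map $\phi\mapsto F[e^\phi]$ is Lipschitz from bounded
subsets of $X_{k+1}$ to $X_k$. If all $(x,t)$-derivatives of $h$ are bounded,
then so are those of $F$ and $\partial_sF$.
\end{lemma}

\begin{proof}
A derivative of order $k$ of $\beta(p,\sigma)\nabla p$ is a sum of terms
\[
p^n\partial_p^{n-1}\beta(p,\sigma)\prod_{i=1}^n\frac{\nabla^{j_i}p}{p},
\qquad j_1+\dots+j_n=k+1,\quad j_i\geq1 .
\]
By (\ref{A}), the first factor is a bounded Lipschitz function of $\log p$ for
$p_*<p\leq p_*+e^A$. Since $p(\sigma)\geq e^{-A}(1-\sigma)$, we have
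\[
\frac{|\nabla^jp|}{p}\leq C\langle|\nabla^jh|\rangle_\sigma,\qquad
|\log p_1-\log p_2|\leq C\langle|\delta h|\rangle_\sigma,
\]
\[
\Big|\frac{\nabla^jp_1}{p_1}-\frac{\nabla^jp_2}{p_2}\Big|
\leq C\langle|\nabla^j\delta h|\rangle_\sigma
+C\langle|\nabla^jh_2|\rangle_\sigma\langle|\delta h|\rangle_\sigma .
\]
Time derivatives are treated in the same way. All assertions follow.
\end{proof}

The remaining lemmas concern a single layer driven by a given force $F(x,t)$.
We call
\begin{equation}\label{L}
\begin{gathered}
\partial_th+\nabla\cdot(hv)=\kappa\Delta h,\qquad
\mathcal Lv+f_0Jv=-F,\\
\mathcal L=\partial_t+b\cdot\nabla-\nu\Delta,\qquad
b=v-(\kappa+\nu)\nabla\phi,
\end{gathered}
\end{equation}
the layer system; it is (\ref{S1})--(\ref{S2}) for a fixed $s$. It conserves
$m=\int h\,dx$. Since $\partial_th+\nabla\cdot(hV)=0$ and
$\mathcal L=\partial_t+V\cdot\nabla-\frac\nu h\nabla\cdot(h\nabla)$, every smooth
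$\chi$ satisfies
\begin{equation}\label{wen}
\int h\,\mathcal L\chi\,dx=\frac d{dt}\int h\chi\,dx,\qquad
\int h\,\chi\cdot\mathcal L\chi\,dx
=\frac12\frac d{dt}\int h|\chi|^2dx+\nu\int h|\nabla\chi|^2dx .
\end{equation}
Also, $\mathcal L(e^{f_0tJ}v)=-e^{f_0tJ}F$, so the maximum principle gives
\begin{equation}\label{max}
\|v(t)\|_\infty\leq\|v(0)\|_\infty+\int_0^t\|F\|_\infty\,d\tau .
\end{equation}

\begin{lemma}\label{lemphi}
Let $h>0$ be a smooth solution of (\ref{S1}) on $M\times[t',t]$, with
$|v|\leq U$. Then
\[
\|\phi(t)\|_\infty\leq\|\phi(t')\|_\infty+C\big(1+U^2(t-t')\big),
\qquad C=C(\kappa).
\]
\end{lemma}

\begin{proof}
The function $n=1/h$ satisfies
\[
\partial_tn-\kappa\Delta n
=\nabla\cdot(nv)-2v\cdot\nabla n-2\kappa\frac{|\nabla n|^2}n
\leq\nabla\cdot(nv)+\frac{U^2}{2\kappa}\,n .
\]
By Duhamel's formula and (\ref{heat}), on an interval $[t'',t''+\tau]$ both
$\chi=h$ and $\chi=n$ obey
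$\sup\chi\leq\|\chi(t'')\|_\infty+C(U\sqrt\tau+U^2\tau)\sup\chi$. Hence neither
can more than double in a time $cU^{-2}$. Iterating gives the claim.
\end{proof}

The next lemma is the key to the global estimates. It is proved in the
Appendix. Note that no derivative of $h$ or $v$ enters the bounds.

\begin{lemma}\label{lemdual}
Let $\nu,\kappa>0$, and let $(h,v)$ be a smooth solution of (\ref{L}) on
$M\times[t_1-\tau,t_1]$, with $|v|\leq U$ and $|\phi|\leq L$. Let $g_1$ be a
smooth positive probability density on $M$, and let $g$ solve
\begin{equation}\label{dual}
\partial_tg+\nabla\cdot(bg)+\nu\Delta g=0\quad\text{for }t<t_1,
\qquad g(t_1)=g_1 .
\end{equation}
Set $\Theta=1+L+\tau(1+U^2)+|\log\tau|$. Then
\begin{equation}\label{d1}
\int_{t_1-\tau}^{t_1}\Big(\frac{t_1-t}{\tau}\Big)^{1/4}\|g(t)\|_2^2\,dt
\leq C\Theta,
\end{equation}
and, for every $t\in[t_1-\tau,t_1]$,
\begin{equation}\label{d2}
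\Big|\int g_1v(t_1)\,dx\Big|\leq\Big|\int g(t)v(t)\,dx\Big|
+C\tau^{1/4}\Theta^{1/2}\|F\|_{L^4(t_1-\tau,t_1;L^2)} .
\end{equation}
The constant $C$ depends only on $\nu$ and $\kappa$.
\end{lemma}

\section{Local well-posedness of strong solutions}\label{sec3}

In this section and the next, $\nu,\kappa>0$. For the unknown $Y=(\phi,v)$,
system (\ref{S1})--(\ref{S3}) is semilinear:
\begin{equation}\label{semi}
\begin{aligned}
\partial_t\phi-\kappa\Delta\phi&=-\nabla\cdot v-v\cdot\nabla\phi+\kappa|\nabla\phi|^2,\\
\partial_tv-\nu\Delta v&=-(b\cdot\nabla)v-f_0Jv-F[e^\phi].
\end{aligned}
\end{equation}
By Lemma \ref{lemF}, the right-hand side $\mathcal N(Y)$ is Lipschitz from
bounded subsets of $X_{k+1}$ to $X_k$, for $k\geq0$, and
\begin{equation}\label{tame}
\|\mathcal N(Y)\|_{X_k}\leq C(\|Y\|_{X_k})\big(1+\|Y\|_{X_{k+1}}\big),
\qquad k\geq1 .
\end{equation}
We show first that the supremum norm controls everything else.

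\begin{proposition}\label{smooth}
Let $(h,v)$ be a strong solution on $[0,\mathcal T]$ with $|\phi|,|v|\leq A$.
Then
\[
\|Y(t)\|_{X_1}\leq C(A)\,(1+t^{-1/2}),\qquad
\sup_{\varepsilon\leq t\leq\mathcal T}\|Y(t)\|_{X_k}\leq C(A,k,\varepsilon).
\]
\end{proposition}

\begin{proof}
For the first bound we may shift the origin of time, and so assume that
$\mathcal T\leq1$ and that the derivatives are bounded up to $t=0$. Let
\[
P=\sup_t\sqrt t\,\|\nabla h(t)\|_{X_0},\qquad
N=\sup_t\sqrt t\,\|\nabla v(t)\|_{X_0}.
\]
Duhamel's formula for (\ref{S1}) and (\ref{heat}) give
\[
\|\nabla h(t)\|_{X_0}\leq Ct^{-1/2}
+C(P+N)^{1/2}\int_0^t(t-\tau)^{-3/4}\tau^{-1/4}d\tau,
\]
whence $P\leq C(1+N^{1/2})$. On $[t/2,t]$, the right-hand side of the equation
for $v$ is bounded by $C(1+P)(1+N)/t$, by (\ref{F1}). Duhamel's formula on
$[(1-\vartheta)t,t]$, with $0<\vartheta\leq\frac12$, therefore gives
\[
N\leq C\vartheta^{-1/2}+C\vartheta^{1/2}(1+P)(1+N).
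\]
Take $\vartheta^{1/2}=c/(1+P)$ with $c$ small. Then
$N\leq C(1+P)\leq C(1+N^{1/2})$, so $N+P\leq C$.

If $Y$ is bounded in $X_k$ on $[t',\mathcal T]$, $k\geq1$, then (\ref{tame})
gives, for $0<t-t'\leq1$,
\begin{equation}\label{boot}
\|Y(t)\|_{X_{k+1}}\leq C(t-t')^{-1/2}
+C\int_{t'}^t(t-\tau)^{-1/2}\big(1+\|Y(\tau)\|_{X_{k+1}}\big)d\tau .
\end{equation}
The singular Gronwall inequality and induction on $k$ complete the proof.
\end{proof}

\begin{proposition}\label{local}
Let $(\phi_0,v_0)\in X_\infty$. There is a solution on a maximal interval
$[0,\mathcal T^*)$ for which $\phi$, $v$ and all their $(x,t)$-derivatives are
bounded on compact subintervals. If $\mathcal T^*<\infty$, then
$\|Y(t)\|_{X_0}$ is unbounded. Furthermore, there are $t_0\in(0,1]$ and $C$,
depending on the data only through $A_0$, such that $\mathcal T^*>t_0$ and
\begin{equation}\label{t0}
\sup_{0\leq t\leq t_0}\|Y(t)\|_{X_0}+\|Y(t_0)\|_{X_1}\leq C .
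\end{equation}
\end{proposition}

\begin{proof}
For each $k\geq1$, the integral form of (\ref{semi}) is solved in $X_k$ by the
contraction principle, for a time depending on $\|Y(0)\|_{X_k}$. The lifespan
does not depend on $k$, by (\ref{boot}), and the equations give the time
derivatives. The continuation criterion follows from Proposition
\ref{smooth}.

As long as $t\leq1$ and $|v|\leq A_0+1$, Lemma \ref{lemphi} bounds $\phi$.
Proposition \ref{smooth} and (\ref{F1}) then give $|F|\leq Ct^{-1/2}$, and
(\ref{max}) gives $|v|\leq A_0+C\sqrt t$. Choose $t_0$ with
$C\sqrt{t_0}\leq\frac12$. A continuity argument and Proposition \ref{smooth}
prove $\mathcal T^*>t_0$ and (\ref{t0}).
\end{proof}

\begin{proposition}\label{uniq}
Strong solutions are unique. For a given force, solutions of the layer system
(\ref{L}) are also unique, among those that are smooth for $t>0$, attain
their data in $L^2$, and have $\phi$, $v$ and
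$\min\{1,\sqrt t\}\nabla(h,v)$ bounded.
\end{proposition}

\begin{proof}
Let $(h_i,v_i)$, $i=1,2$, be two solutions of (\ref{L}) in this class, with the
same data and with forces $F_i$. Denote differences by $\delta$, and set
$y(t)=\sup_{\tau\leq t}\|\delta v(\tau)\|_2$ for $t\leq1$. From
$\partial_t\delta h-\kappa\Delta\delta h=-\nabla\cdot(\delta h\,v_1+h_2\delta v)$
we obtain
\begin{equation}\label{dh}
\|\delta h(t)\|_2^2+\int_0^t\|\nabla\delta h\|_2^2\,d\tau
\leq C\int_0^t\|\delta v\|_2^2\,d\tau\leq Ct\,y(t)^2 .
\end{equation}
Put $e(\tau)=\|\nabla\delta h\|_2+\tau^{-1/2}\|\delta h\|_2$. Apply the
Cauchy--Schwarz inequality and (\ref{dh}) on each interval
$[2^{-j-1}t,2^{-j}t]$, and sum over $j\geq0$. This gives
\begin{equation}\label{de}
\int_0^t\tau^{-1/2}e(\tau)\,d\tau\leq C\sqrt t\,y(t).
\end{equation}
Next,
$\mathcal L_1\delta v+f_0J\delta v=-(\delta b\cdot\nabla)v_2-\delta F$, and
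$\|\delta b\|_2\leq C(\|\delta v\|_2+e)$. By (\ref{wen}) with the weight $h_1$,
and by (\ref{de}),
\begin{equation}\label{dv}
y(t)\leq C\sqrt t\,y(t)+C\int_0^t\|\delta F\|_2\,d\tau .
\end{equation}
If $\delta F=0$, the two solutions agree for $C\sqrt t<1$, and then for all
times by iteration.

For two strong solutions, Proposition \ref{smooth} shows that (\ref{de}) and
(\ref{dv}) hold in every layer with the same $C$. By (\ref{F2}) and (\ref{de}),
$\int_0^t\|\delta F\|_2\,d\tau\leq C\sqrt t\,\sup_sy(t)$. We take the supremum
over $s$ in (\ref{dv}) and conclude as before.
\end{proof}

There is no compactness in $s$ for $h$ and $v$. The next proposition uses the
compactness of $F$ instead.

\begin{proposition}\label{comp}
Let $(h^n,v^n)$ be strong solutions on $[0,\mathcal T]$ with
$|\phi^n|,|v^n|\leq A$. Suppose that their data converge in $L^2(M)$, for every
$s$, to data $(h_0,v_0)$ as in Theorem \ref{thm1}. Then, for every $s$, they
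converge in $C^\infty_{\rm loc}(M\times(0,\mathcal T])$ to a strong solution
with data $(h_0,v_0)$.
\end{proposition}

\begin{proof}
By Proposition \ref{smooth} and Lemma \ref{lemF}, the forces $F[h^n]$ are
uniformly Lipschitz in $(x,s,t)$ for $t\geq\varepsilon$. Pass to a subsequence
along which they converge locally uniformly to some $F$.

Fix $s$. The sequence $(h^n,v^n)(s)$ is precompact in
$C^\infty_{\rm loc}(M\times(0,\mathcal T])$, and each limit point $(h,v)$ solves
(\ref{L}) with the force $F(s)$. We check that it attains the data. For
$t\leq1$, the functions $\nabla h^n$, $\nabla v^n$ and $F[h^n]$ are
$O(t^{-1/2})$. Hence the equations for $h^n$ and $h^nv^n$ and the energy
identities give, in the limit and for smooth $\chi$,
\begin{gather*}
\Big|\int(h(t)-h_0)\chi\,dx\Big|
+\Big|\int\big(hv(t)-h_0v_0\big)\chi\,dx\Big|\leq C_\chi\sqrt t,\\
\|h(t)\|_2^2\leq\|h_0\|_2^2+Ct,\qquad
\int h|v|^2(t)\,dx\leq\int h_0|v_0|^2dx+C\sqrt t .
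\end{gather*}
So $h(t)\to h_0$ strongly and $hv(t)\to h_0v_0$ weakly in $L^2$. Expanding the
square shows that $\int h|v-v_0|^2dx\to0$.

By Proposition \ref{uniq} there is only one limit point. Thus the subsequence
chosen above converges for every $s$. Its limit is Borel and inherits the
bounds of Proposition \ref{smooth}, and $F=F[h]$ by dominated convergence. It is
therefore a strong solution. By uniqueness, the whole sequence converges.
\end{proof}

Mollifying $\phi_0$ and $v_0$ in $x$ produces data in $X_\infty$ and does not
increase $A_0$. Propositions \ref{local}--\ref{comp} therefore give the
well-posedness of (\ref{S1})--(\ref{S4}) on $[0,t_0]$, for all data in Theorem
\ref{thm1}.

\section{Global existence of strong solutions}\label{sec4}

Let $(h,v)$ be the solution in Proposition \ref{local}. In this section the
constants depend on the data only through $A_0$, and they do not depend on
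$s$ or $t$. Recall that $|\log m(s)|\leq A_0$. With $I$ and $B$ as in Lemma
\ref{lemh}, set
\[
D(s,t)=\int h|\nabla v|^2dx+B,\qquad \mathcal D(t)=\int_0^1D(s,t)\,ds .
\]

\begin{proposition}\label{energy}
We have
\[
\sup_{t_0\leq t<\mathcal T^*}\int_0^1I\,ds
+\int_{t_0}^{\mathcal T^*}\mathcal D\,dt\leq C .
\]
\end{proposition}

\begin{proof}
Let $W(p,\sigma)=\int_{p_*}^p(p-q)\beta(q,\sigma)\,dq$. By (\ref{A}), $W$ is
finite and nonnegative, and $\partial_p^2W=\beta\geq0$. From (\ref{S1}),
$\nabla\cdot\int_\sigma^1hv\,ds=\kappa\Delta p(\sigma)-\partial_tp(\sigma)$.
Therefore, by Fubini's theorem,
\begin{align*}
\int_\Omega hv\cdot F\,dxds
&=\iint\nabla\big(\partial_pW(p,\sigma)\big)\cdot
\Big(\int_\sigma^1hv\,ds\Big)dxd\lambda\\
&=\frac d{dt}\iint W\,dxd\lambda+\kappa\iint\beta|\nabla p|^2dxd\lambda .
\end{align*}
Together with (\ref{wen}), this gives
\begin{equation}\label{en}
\frac d{dt}\Big(\frac12\int_\Omega h|v|^2dxds+\iint W\,dxd\lambda\Big)
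+\nu\int_\Omega h|\nabla v|^2dxds\leq0 .
\end{equation}

In each layer, $h\nabla(2\Delta\phi+|\nabla\phi|^2)=2\nabla\cdot(h\nabla^2\phi)$.
Hence
\[
\frac{dI}{dt}=\int(2\Delta\phi+|\nabla\phi|^2)\,\nabla\cdot(hV)\,dx
=2\int h\nabla v:\nabla^2\phi\,dx-2\kappa B,
\]
and so
\begin{equation}\label{fisher}
\frac{dI}{dt}+\kappa B\leq\frac1\kappa\int h|\nabla v|^2dx .
\end{equation}
Integrate (\ref{fisher}) in $s$ and $t$, and use (\ref{en}) and (\ref{t0}).
\end{proof}

These bounds are integrated over the layers. They nevertheless control the
force in every layer.

\begin{proposition}\label{force}
There is a function $G(t)$ such that
\[
\sup_s\|F(s,t)\|_2\leq G(t)\quad\text{for }t\geq t_0,\qquad
\int_{t_0}^{\mathcal T^*}(G^2+G^4)\,dt\leq C .
\]
\end{proposition}

\begin{proof}
We show that one may take $G=C\min\{\mathcal D^{1/2},\mathcal D^{1/4}\}$. By
(\ref{A}),
\[
\|F(s)\|_2\leq C\int\big(\|\nabla p(\sigma)\|_2
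+\|\nabla p(\sigma)^{1/4}\|_2\big)\,d\lambda(\sigma).
\]
By (\ref{h2}), H\"older's inequality and Proposition \ref{energy},
\[
\|\nabla p(\sigma)\|_2\leq\int_0^1\|\nabla h\|_2\,ds
\leq C\min\{\mathcal D^{1/2},\mathcal D^{1/4}\}.
\]
For the other term, H\"older's inequality gives
$|\nabla p|^q\leq p^{q-1}\int_0^1h|\nabla\phi|^qds$ for $q=2,4$. By (\ref{h1}),
\[
\|\nabla p^{1/2}\|_2\leq C\mathcal D^{1/2},\qquad
\|\nabla p^{1/4}\|_2\leq\|\nabla p^{1/4}\|_4\leq C\mathcal D^{1/4}.
\]
Since $(1-\sigma)^{-1/4}$ is $\lambda$-integrable, it remains to prove that
\begin{equation}\label{vac}
\|\nabla p(\sigma)^{1/4}\|_2\leq C(1-\sigma)^{-1/4}\mathcal D^{1/2}.
\end{equation}
Morrey's inequality gives $\osc p^{1/4}\leq C\mathcal D^{1/4}$, and
$\max_Mp(\sigma)\geq e^{-A_0}(1-\sigma)$. So there is $c_0>0$ such that
$\mathcal D\leq c_0(1-\sigma)$ implies $p(\sigma)\geq c(1-\sigma)$ on $M$. In that
case (\ref{vac}) follows from $\nabla p^{1/4}=\frac12p^{-1/4}\nabla p^{1/2}$. If
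$\mathcal D>c_0(1-\sigma)$, it follows from
$\mathcal D^{1/4}\leq C(1-\sigma)^{-1/4}\mathcal D^{1/2}$.
\end{proof}

From here on we work in a fixed layer. Let
$Z(t)=1+\|v(t)\|_\infty^2+\|\phi(t)\|_\infty$.

\begin{proposition}\label{growth}
For $t_0\leq t'\leq t<\mathcal T^*$ we have $Z(t)\leq Ce^{C(t-t')}Z(t')$.
Consequently $\mathcal T^*=\infty$.
\end{proposition}

\begin{proof}
Let $t-t'\leq\tau_0\leq1$, and let $U$ be the maximum of $|v|$ on
$M\times[t',t]$. Given $t_1=t'+\tau\in(t',t]$, apply Lemma \ref{lemdual} on
$[t',t_1]$. By Lemma \ref{lemphi},
\[
\Theta\leq C\big(Z(t')+\tau U^2+|\log\tau|\big).
\]
Use (\ref{d2}) at the time $t'$, and let $g_1$ tend to a point mass. By
Proposition \ref{force},
\[
\|v(t_1)\|_\infty\leq\|v(t')\|_\infty+C\tau^{1/4}\Theta^{1/2}
\leq CZ(t')^{1/2}+C\tau_0^{3/4}U .
\]
Fix $\tau_0$ so that $C\tau_0^{3/4}\leq\frac12$. Taking the supremum over $t_1$
gives $U^2\leq CZ(t')$, and Lemma \ref{lemphi} then gives $Z(t)\leq CZ(t')$.
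Iteration proves the estimate. It is uniform in $s$, so
$\mathcal T^*=\infty$ by Proposition \ref{local}.
\end{proof}

To obtain bounds that are uniform in time, we need the dissipation of each
single layer. Set
\[
\bar v=\frac1m\int hv\,dx,\qquad E=\int h|v-\bar v|^2dx+\kappa\nu I .
\]

\begin{proposition}\label{layer}
For $t\geq t_0$,
\begin{equation}\label{Ein}
\frac{dE}{dt}+cD\leq CG^2,\qquad\int_{t_0}^\infty D\,dt\leq C .
\end{equation}
Moreover, $|\bar v|\leq C$, and $e^{f_0tJ}\bar v$ converges as $t\to\infty$,
uniformly in $s$.
\end{proposition}

\begin{proof}
The force is a gradient, so $\int F\,dx=0$. By (\ref{wen}),
\begin{gather}
m\Big(\frac{d\bar v}{dt}+f_0J\bar v\Big)=-\int hF\,dx=-\int(h-m)F\,dx,\label{mean}\\
\frac12\frac d{dt}\int h|v-\bar v|^2dx+\nu\int h|\nabla v|^2dx
=-\int h(v-\bar v)\cdot F\,dx .\nonumber
\end{gather}
The function $h(v-\bar v)$ has mean zero. By (\ref{sob}) and (\ref{h1}),
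\[
\|h(v-\bar v)\|_2\leq C\big\||\nabla h||v-\bar v|+h|\nabla v|\big\|_1
\leq CD^{1/2}(1+E)^{1/2}.
\]
Adding $\kappa\nu$ times (\ref{fisher}), we find
$\frac{dE}{dt}+cD\leq CG^2(1+E)$. Since $G^2$ is integrable, Gronwall's
inequality and (\ref{t0}) bound $E$, and (\ref{Ein}) follows.

Finally, (\ref{mean}) and Lemma \ref{lemh} give
$|\frac d{dt}(e^{f_0tJ}\bar v)|\leq CD^{1/2}G$. The integral of the right-hand
side over $(t,\infty)$ is at most $C\|G\|_{L^2(t,\infty)}$.
\end{proof}

\begin{proposition}\label{uniform}
We have $|\phi|+|v|\leq C$ on $\Omega\times[0,\infty)$.
\end{proposition}

\begin{proof}
By (\ref{h1}) there is $d_0>0$ such that
\begin{equation}\label{good}
D(t)\leq d_0\quad\Longrightarrow\quad
\tfrac m4\leq h(t)\leq4m\quad\text{and}\quad\|v-\bar v\|_2\leq CD(t)^{1/2}.
\end{equation}
The last inequality is Poincar\'e's, since $\bar v$ minimizes
$\int h|v-a|^2dx$ over constant vectors $a$.

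Let $\ell\geq1$ be large; until it is fixed, the constants do not depend on it.
Let $t_1\geq t_0+2\ell$, and let $U=1+\max|v|$, the maximum being over
$M\times[0,t_1]$. By (\ref{Ein}), there is a time in $[t_1-2\ell,t_1-\ell]$ at
which $D\leq C/\ell\leq d_0$. Starting from this time, Lemma \ref{lemphi} gives
\begin{equation}\label{phiU}
|\phi|\leq C\ell U^2\qquad\text{on }M\times[t_1-\ell,t_1].
\end{equation}
Apply Lemma \ref{lemdual} with $\tau=\ell$, so that $\Theta\leq C\ell U^2$. By
(\ref{d1}) and (\ref{Ein}), the average of $\ell D+U^{-2}\|g\|_2^2$ over
$[t_1-\ell,t_1-\ell/2]$ is at most $C$. Hence this interval contains a time $t$
with $D(t)\leq C/\ell\leq d_0$ and $\|g(t)\|_2\leq CU$. By (\ref{good}),
\[
\Big|\int g(t)v(t)\,dx\Big|\leq|\bar v|+\|g\|_2\|v-\bar v\|_2
\leq C+C\ell^{-1/2}U .
\]
Inserting this in (\ref{d2}), and letting $g_1$ tend to a point mass, we obtain
\[
\|v(t_1)\|_\infty\leq
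C+C\big(\ell^{-1/2}+\ell^{3/4}\|G\|_{L^4(t_1-\ell,t_1)}\big)U .
\]
Now fix $\ell$, and then $\varepsilon>0$, so that
$C(\ell^{-1/2}+\ell^{3/4}\varepsilon)\leq\frac12$.

Let $T_n=t_0+n\ell$ and $U_n=1+\max_{M\times[0,T_n]}|v|$. By (\ref{t0}) and
Proposition \ref{growth}, $Z\leq C$ on $[0,T_2]$. Let $n\geq2$. If
$\|G\|_{L^4(T_{n-1},T_{n+1})}\leq\varepsilon$, then
$U_{n+1}\leq\max\{U_n,C+\frac12U_{n+1}\}$, and so
$U_{n+1}\leq\max\{U_n,2C\}$. By Proposition \ref{force}, this applies to all but
at most $C\varepsilon^{-4}$ values of $n$. For the exceptional ones,
(\ref{phiU}) gives $Z(T_n)\leq CU_n^2$, and Proposition \ref{growth} gives
$U_{n+1}\leq CU_n$. Thus $\sup_nU_n\leq C$, and (\ref{phiU}) bounds $\phi$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Mollify $\phi_0$ and $v_0$ in $x$. By Propositions \ref{growth} and
\ref{uniform}, the corresponding solutions are global and uniformly bounded.
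Propositions \ref{smooth}, \ref{uniq} and \ref{comp} give existence,
uniqueness, (i) and (iii).

To prove (ii), restart the solution at $t=1$, where it belongs to $X_\infty$.
Since $\phi$ is bounded, Poincar\'e's inequality and (\ref{h1}) give $E\leq CD$.
Then (\ref{Ein}) yields $\frac{dE}{dt}+cE\leq CG^2$, so $E\to0$ uniformly in $s$.
Hence $h-m$ and $v-\bar v$ tend to zero in $L^2(M)$, uniformly in $s$. By
interpolation with Proposition \ref{smooth}, they tend to zero in every $X_k$.
We take $v_\infty=\lim e^{f_0tJ}\bar v$, which exists by Proposition
\ref{layer}.

For (iv), say that a function is of class $n$ if it is $C^n$ in $s\in[0,1)$
with values in $C^\infty(M\times[0,\mathcal T])$. By Lemma \ref{lemF}, $F$ is of
class $0$. Suppose that $F$ is of class $n$. The layer system is a semilinear
parabolic system in which $s$ is only a parameter, and its solutions are
smooth on $M\times[0,\mathcal T]$ with bounds uniform in $s$. By the usual
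theorem on dependence on parameters \cite[Section 3.4]{HENRY}, $(h,v)$ is of
class $n$. Then $p$ is of class $n+1$ and positive for $s<1$. Since
$\partial_sF=(\partial_s\alpha)(p,s)\nabla p$, the force is of class $n+1$, and
(iv) follows by induction. If $p_*>0$, the argument applies on $[0,1]$.
\end{proof}

\section{Two-dimensional flows without diffusivity or without
viscosity}\label{sec5}

In this section $x\in\mathbb R/\mathbb Z$, $v$ is a scalar and $f_0=0$. The
system then has a symmetry that exchanges the two coefficients.

\begin{lemma}\label{swap}
Let $u=v+(\nu-\kappa)\phi_x$. Then $(h,v)$ solves (\ref{S1})--(\ref{S3}) if and
only if $(h,u)$ solves the same system with $\nu$ and $\kappa$ interchanged.
\end{lemma}

\begin{proof}
We have $V=v-\kappa\phi_x=u-\nu\phi_x$, so the equations for $h$ are the same.
Differentiating $\phi_t+V\phi_x=-V_x$ gives
$(\partial_t+V\partial_x)\phi_x=-h^{-1}(hV_x)_x$. Since
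$\nu v-(\nu-\kappa)V=\kappa u$, equation (\ref{S2}) is equivalent to
$u_t+Vu_x+F=\kappa h^{-1}(hu_x)_x$.
\end{proof}

It is therefore enough to treat $\kappa>0=\nu$, which we do by letting
$\nu\to0$. For $0<\nu\leq\kappa/2$, Theorem \ref{thm1} and Proposition
\ref{local} provide a global solution that is smooth in $(x,t)$ up to $t=0$. It
is independent of $x_2$ by uniqueness, and its second velocity component
vanishes by the maximum principle. We have $\phi_x=(v-u)/(\kappa-\nu)$ and
\begin{equation}\label{vu}
v_t+(u-2\nu\phi_x)v_x-\nu v_{xx}=-F,\qquad
u_t+(v-2\kappa\phi_x)u_x-\kappa u_{xx}=-F .
\end{equation}

\begin{proposition}\label{unif2d}
For every $k$ and $\mathcal T$, the norm $\|(\phi,v)(t)\|_{X_k}$ is bounded on
$[0,\mathcal T]$, uniformly in $\nu\in(0,\kappa/2]$.
\end{proposition}

\begin{proof}
The constants may depend on the data and on $\mathcal T$, but not on $\nu$. By
(\ref{en}), $\int_\Omega hv^2dxds\leq C$. In each layer,
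\[
\frac d{dt}\int h\log h\,dx+\kappa I=\int hv\phi_x\,dx
\leq\frac\kappa2I+\frac1{2\kappa}\int hv^2dx,
\]
so $\int_0^{\mathcal T}\int_0^1I\,dsdt\leq C$. In one dimension
$\|h\|_\infty\leq m+(mI)^{1/2}$. Therefore
$\int_0^{\mathcal T}\|p\|_{X_0}dt\leq C$.

Since $|p_x|\leq p\,\|\phi_x\|_{X_0}$, assumption (\ref{A}) gives
\[
|F|\leq C(1+\|p\|_{X_0})\|\phi_x\|_{X_0}
\leq C(1+\|p\|_{X_0})\big(\|v\|_{X_0}+\|u\|_{X_0}\big).
\]
The maximum principle for the two equations (\ref{vu}) and Gronwall's inequality
now bound $v$, $u$ and $\phi_x$. As $\int e^\phi dx=m$, the functions $\phi$ and
$F$ are bounded as well. The equation for $u$ has a bounded drift and a
bounded right-hand side, so Duhamel's formula bounds $u_x$.

For $k\geq1$ let
$H(t)=1+\sup_s(\|\partial_x^kv\|_2^2+\|\partial_x^ku\|_2^2)$. We use the standard
consequence of the Gagliardo--Nirenberg inequality
\[
\|\partial_x^i\chi_1\,\partial_x^{k-i}\chi_2\|_2\leq
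C\big(\|\chi_1\|_\infty\|\partial_x^k\chi_2\|_2
+\|\chi_2\|_\infty\|\partial_x^k\chi_1\|_2\big),
\]
and its version for several factors. With (\ref{F1}), it gives
\begin{gather*}
\|\partial_x^kF\|_2+\|\partial_x^{k-1}(\phi_xv_x)\|_2
+\big\|\partial_x^{k-1}\big((v-2\kappa\phi_x)u_x\big)\big\|_2\leq CH^{1/2},\\
\|\partial_x^k(uv_x)-u\,\partial_x^{k+1}v\|_2
\leq C\big(\|\partial_x^kv\|_2+\|\partial_x^{k+1}u\|_2\big).
\end{gather*}
In the second line we took $\chi_1=u_x$ and $\chi_2=v$. Differentiating
(\ref{vu}) $k$ times, we obtain in each layer
\begin{multline*}
\frac12\frac d{dt}\big(\|\partial_x^kv\|_2^2+\|\partial_x^ku\|_2^2\big)
+\nu\|\partial_x^{k+1}v\|_2^2+\kappa\|\partial_x^{k+1}u\|_2^2\\
\leq CH+CH^{1/2}\big(\nu\|\partial_x^{k+1}v\|_2+\|\partial_x^{k+1}u\|_2\big).
\end{multline*}
By Young's inequality, $H(t)\leq H(0)+C\int_0^tH\,d\tau$. So $H$ is bounded for
every $k$, which proves the proposition.
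\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Consider two solutions with the same data and with viscosities
$\nu_1,\nu_2\in[0,\kappa/2]$, both satisfying the bounds of Proposition
\ref{unif2d}. Their difference obeys the first inequality in (\ref{dh}) on
$[0,\mathcal T]$, and
\[
\partial_t\delta v+V_1\partial_x\delta v
=-\delta V\,\partial_xv_2-\delta F+O(\nu_1+\nu_2).
\]
Here $\partial_xV_1$ is bounded and
$\|\delta V\|_2\leq C(\|\delta v\|_2+\|\delta h\|_{H^1})$. The $L^2$ estimate,
together with (\ref{dh}) and (\ref{F2}), gives
\[
\sup_s\|\delta v(t)\|_2^2\leq
C\int_0^t\sup_s\|\delta v\|_2^2\,d\tau+C(\nu_1+\nu_2)^2 .
\]
Hence $\sup_s(\|\delta h\|_2+\|\delta v\|_2)\leq C(\nu_1+\nu_2)$ on
$[0,\mathcal T]$. By interpolation, the viscous solutions converge in
$C([0,\mathcal T];X_k)$ as $\nu\to0$, for every $k$. The limit solves the
problem with $\nu=0$, and the equations bound its time derivatives. The case
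$\nu_1=\nu_2=0$ gives uniqueness. Lemma \ref{swap} transfers the result to
$\nu>0=\kappa$.
\end{proof}

\section{Appendix: an entropy estimate for the dual equation}

\begin{proof}[\textbf{Proof of Lemma \ref{lemdual}}]
Equation (\ref{dual}) is parabolic backward in time and has smooth
coefficients. So $g$ is smooth and positive, $\int g\,dx=1$, and
\begin{equation}\label{duality}
\frac d{dt}\int g\chi\,dx=\int g\,\mathcal L\chi\,dx
\end{equation}
for every smooth $\chi$. Write $\xi=\nabla\log g$ and $\eta=\nabla\phi$, and
define the entropy and the relative entropy
\[
S=\int g\log g\,dx,\qquad R=\int g\log\frac gh\,dx .
\]
By (\ref{dual}),
\begin{equation}\label{Sid}
\frac{dS}{dt}=\int g\big(v\cdot\xi-(\kappa+\nu)\xi\cdot\eta+\nu|\xi|^2\big)dx .
\end{equation}
By the first equation in (\ref{semi}),
$\mathcal L\phi=-\nabla\cdot v+(\kappa-\nu)\Delta\phi-\nu|\eta|^2$. Thus
(\ref{duality}) gives
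\[
\frac d{dt}\int g\phi\,dx
=\int g\big(v\cdot\xi+(\nu-\kappa)\xi\cdot\eta-\nu|\eta|^2\big)dx .
\]
Subtracting this from (\ref{Sid}), we obtain
\[
\frac{dR}{dt}=\nu\int g|\xi-\eta|^2dx .
\]
On the other hand, (\ref{Sid}) can be rearranged as
\begin{align*}
-\frac{dS}{dt}
&=\int g\big(\kappa|\xi|^2-v\cdot\xi-(\kappa+\nu)\,\xi\cdot(\xi-\eta)\big)dx\\
&\geq\frac\kappa2\int g|\xi|^2dx-\frac{U^2}\kappa
-\frac{(\kappa+\nu)^2}{\kappa}\int g|\xi-\eta|^2dx .
\end{align*}
Let $\Lambda=(\kappa+\nu)^2/(\kappa\nu)\geq4$ and
\[
Q=\Lambda R-S=(\Lambda-1)S-\Lambda\int g\phi\,dx .
\]
The last two formulas for $R$ and $S$ show that
\[
\frac{dQ}{dt}\geq\frac\kappa2\int g|\xi|^2dx-\frac{U^2}\kappa .
\]
By (\ref{sob}), $\|g\|_2^2=1+\|g-1\|_2^2\leq1+C\int g|\xi|^2dx$. Consequently,
with $C_1=C_1(\kappa)$,
\begin{equation}\label{gQ}
\|g\|_2^2\leq C_1\frac{dQ}{dt}+C(1+U^2).
\end{equation}
Jensen's inequality gives $0\leq S\leq\log\|g\|_2^2$, and therefore
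\begin{equation}\label{Qb}
-\Lambda L\leq Q\leq\Lambda L+\Lambda\log\|g\|_2^2 .
\end{equation}

The value $Q(t_1)$ depends on $g_1$. We remove it by using the weight
$\omega(t)=((t_1-t)/\tau)^{1/4}$, which vanishes at $t_1$. Note that
$|\omega'|\,dt$ is a probability measure on $[t_1-\tau,t_1]$; all time integrals
below are over this interval. Let $K=\int\omega\|g\|_2^2\,dt$. Multiply
(\ref{gQ}) by $\omega$, integrate by parts, and use (\ref{Qb}). This gives
\[
K\leq CL+C\tau(1+U^2)+C_1\Lambda\int|\omega'|\log\|g\|_2^2\,dt .
\]
Since $|\omega'|/\omega=1/(4\tau\omega^4)$, Jensen's inequality yields
\begin{align*}
\int|\omega'|\log\|g\|_2^2\,dt
&=\int|\omega'|\log\frac{\omega\|g\|_2^2}{|\omega'|}\,dt
-\int_0^1\log(4\tau r^4)\,dr\\
&\leq\log K+4-\log(4\tau).
\end{align*}
As $K$ is finite and $C_1\Lambda\log K\leq\frac12K+C$, we obtain (\ref{d1}).

Finally, apply (\ref{duality}) to $\chi=e^{f_0tJ}v$, for which
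$|\mathcal L\chi|=|F|$. Since $e^{f_0tJ}$ is a rotation,
\[
\Big|\int g_1v(t_1)\,dx\Big|\leq\Big|\int g(t)v(t)\,dx\Big|
+\int\|g\|_2\|F\|_2\,dt .
\]
By H\"older's inequality and $\int\omega^{-2}dt=2\tau$, the last term is at most
$K^{1/2}(2\tau)^{1/4}\|F\|_{L^4(t_1-\tau,t_1;L^2)}$. This proves (\ref{d2}).
\end{proof}

\end{document}
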